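# Lipschitz domination of arbitrary estimators of a Gaussian mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** Discontinuity is never worth more to an estimator of a Gaussian mean than an arbitrarily small reduction of the noise level. For $\sigma<\tau$ and any measurable estimator, we show that there is an estimator with Lipschitz constant $\tau/(\tau-\sigma)$ whose risk at noise level $\sigma$ is everywhere at most the risk of the given estimator at level $\tau$. The constant is free of the dimension and cannot be lowered, even for hard thresholding. With twice the constant there is an explicit construction. It covers all quadratic losses, competes with the best member of a family chosen in hindsight, and needs the given estimator to be accurate only with small probability. Stein's lemma applies to the new estimators without a correction term. If the two noise levels are equal, a Lipschitz constant of order $\sqrt n$ can be necessary. Best subset selection and lasso-OLS are treated as examples, for arbitrary designs.

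## 1. Introduction

Stein's lemma identifies the degrees of freedom of an estimator of a Gaussian mean with its expected divergence, and so gives an unbiased estimate of its risk (Stein 1981). The lemma is usually justified by Lipschitz continuity, as for the lasso (Zou et al. 2007, Tibshirani and Taylor 2012). The same property makes the loss concentrate, makes the risk estimate accurate (Bellec and Zhang 2021), and limits the effect of perturbing the data.

Estimators that select variables and then refit are not continuous, and their degrees of freedom can be arbitrarily large (Janson et al. 2015). Tibshirani (2015) computed the contribution of the jumps for hard thresholding. Mikkelsen and Hansen (2018) represented it as a boundary integral for piecewise Lipschitz estimators. This gave them a risk estimate for lasso-OLS and an approximate one for best subset selection. For general estimators, the randomisation of Tian (2020) and Oliveira et al. (2024) gives an unbiased estimate of the risk at an elevated noise level.

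These works take the estimator as given. Behind them lies a question raised by Breiman (1996): is the instability of selection procedures needed for their accuracy, or can it be removed? Averaging over perturbed data smooths an estimator (Bühlmann and Yu 2002; see also Soloff et al. 2024), and admissible estimators are generalised Bayes and hence smooth (Brown 1971). Neither fact gives a uniform Lipschitz bound. For orthogonal designs, hard thresholding has Lipschitz substitutes (Gao and Bruce 1997, Zhang 2010). We know of no earlier result that bounds the cost of Lipschitz continuity for general estimators.

Our first main result, Theorem 2.2, determines this cost exactly. Anything achieved by any estimator at noise level $\tau$ is achieved at level $(1-1/L)\tau$ by an $L$-Lipschitz estimator. This holds in every dimension and at every value of the mean simultaneously, with no remainder term. The factor $1-1/L$ is optimal. Theorem 2.6 describes what happens if the noise level is not reduced.

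The second main result, Theorem 3.1, replaces existence by a formula, at the price of doubling the Lipschitz constant. Its risk bound is stronger, since the mean of the original loss is replaced by a soft minimum. It also solves the tuning problem for any countable family of estimators. Results on aggregation at an unchanged noise level, such as those of Bellec (2018) and Peng (2026), concern affine estimators, whereas here the candidates are arbitrary.

Several tools are borrowed. The first construction is a Moreau envelope. Its use for turning discontinuous shrinkage operators into continuous ones is known in optimisation and signal processing; see Rockafellar and Wets (1998), Carlsson (2019) and Yukawa (2025). The second construction combines the randomisation of Tian (2020) with $Q$-aggregation (Rigollet 2012, Dai et al. 2012). Its analysis uses reverse hypercontractivity in the manner of Liu et al. (2020).

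Section 4 gives consequences for risk estimation and minimax theory, and Section 5 treats the two regression examples. Theorems 2.2 and 2.6 are proved in the appendix.

## 2. A general domination theorem

Let $Z\sim\mathcal N(0,I_n)$. An estimator is a Borel map $f:\mathbb R^n\to\mathbb R^n$, and its risk at noise level $\sigma$ is

$$R_\sigma(f,\mu)=E\|f(\mu+\sigma Z)-\mu\|^2\in[0,\infty].$$

Unless otherwise stated, $0<\sigma<\tau$ are fixed and

$$\theta=\frac\sigma\tau,\qquad L=\frac1{1-\theta}=\frac{\tau}{\tau-\sigma}.$$

**Definition 2.1.** For $K\ge1$, $\mathcal G_K$ is the set of $K$-Lipschitz maps $g=\nabla\Phi$ with $\Phi:\mathbb R^n\to\mathbb R$ convex.

The members of $\mathcal G_K$ are penalised least squares estimators (Gribonval and Nikolova 2020). Indeed, with $\Phi^*$ the convex conjugate,

$$g(y)=\arg\min_x\ \tfrac12\|y-x\|^2+\mathrm{Pen}(x),\qquad \mathrm{Pen}=\Phi^*-\tfrac12\|\cdot\|^2. \tag{2.1}$$

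The penalty need not be convex, but the whole criterion is $1/K$-strongly convex.

**Theorem 2.2.** *Let $n\ge1$.*

*(a) For every estimator $f$ there is a $g\in\mathcal G_L$ such that*

$$R_\sigma(g,\mu)\le R_\tau(f,\mu)\qquad\text{for all }\mu\in\mathbb R^n.$$

*(b) Let $K<L$ and $C<\infty$. If $f$ is hard thresholding at a sufficiently high level, then no $K$-Lipschitz estimator $g$ satisfies $R_\sigma(g,\mu)\le C R_\tau(f,\mu)$ for all $\mu$.*

**Remark 2.3.**

a) **Sample size.** If the data are an average of $m$ Gaussian observations, an $L$-Lipschitz estimator does as well as any given estimator based on $(1-1/L)^2m$ observations. Stability thus costs less than a fraction $2/L$ of the sample.

b) **Smoothing is not enough.** With $s^2=\tau^2-\sigma^2$, the estimator $y\mapsto Ef(y+sZ)$ also satisfies the risk inequality in (a). For hard thresholding at level $a$, however, its slope reaches $a/(s\sqrt{2\pi})$, which is unbounded in $a$.

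c) **Posterior means.** Take any prior with finite second moment and let $\mathrm{mmse}(\sigma)$ be its Bayes risk. Apply (a) to the posterior mean at level $\tau$. For $Y=\mu+\sigma Z$, orthogonality gives

$$E\|g(Y)-E(\mu\mid Y)\|^2\le\mathrm{mmse}(\tau)-\mathrm{mmse}(\sigma).$$

So a posterior mean can be far from every Lipschitz map only where the Bayes risk rises steeply.

The proof of (a) reduces the problem to posterior means, which are gradients of convex functions. For such estimators the domination holds for each realisation of the noise.

**Lemma 2.4.** *Let $\phi:\mathbb R^n\to\mathbb R$ be convex, and let $f(y)\in\partial\phi(y)$ for all $y$. Put $g=\nabla\Phi$, where*

$$\Phi(u)=\min_{y}\Big\{\theta\phi(y)+\frac{\|u-\theta y\|^2}{2(1-\theta)}\Big\}. \tag{2.2}$$

*Then $g\in\mathcal G_L$, and for all $\mu,z\in\mathbb R^n$*

$$\|g(\mu+\theta z)-\mu\|^2+\|g(\mu+\theta z)-f(\mu+z)\|^2\le\|f(\mu+z)-\mu\|^2. \tag{2.3}$$

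*Proof.* The function $\Phi$ is the Moreau envelope of $x\mapsto\theta\phi(x/\theta)$ with parameter $1-\theta$. It is therefore convex with an $L$-Lipschitz gradient, and the minimiser $y'$ in (2.2) satisfies

$$u=\theta y'+(1-\theta)g(u),\qquad g(u)\in\partial\phi(y')$$

(Moreau 1965). Take $u=\mu+\theta z$ and $y=\mu+z$. Then $\theta(y'-y)=(1-\theta)(\mu-g(u))$. Monotonicity of $\partial\phi$ gives $\langle g(u)-f(y),\,y'-y\rangle\ge0$, and hence

$$\langle f(y)-g(u),\,g(u)-\mu\rangle\ge0.$$

Expanding $\|(f(y)-g(u))+(g(u)-\mu)\|^2$ proves (2.3). ∎

Inequality (2.3) is a close relative of the classical fact that a resolvent moves a point further when its step size is increased.

**Example 2.5** (Hard thresholding). Let $f(y)_i=y_i1_{(|y_i|>a)}$, so that $\phi(y)=\frac12\sum_i(y_i^2-a^2)_+$. Then

$$g(u)_i=\begin{cases}0&|u_i|\le\theta a,\\ L\,\mathrm{sign}(u_i)(|u_i|-\theta a)&\theta a<|u_i|\le a,\\ u_i&|u_i|>a.\end{cases}$$

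This is the firm thresholding rule of Gao and Bruce (1997). By Theorem 2.2(b), its slope is the smallest possible for large $a$. □

If the noise level is not reduced, no dimension-free result holds.

**Theorem 2.6.** *(a) For every estimator $f$ and every $K\ge1$ there is a $g\in\mathcal G_K$ with*

$$R_\sigma(g,\mu)\le R_\sigma(f,\mu)+30\,\sigma^2n^{3/2}/K\qquad\text{for all }\mu.$$

*(b) There is an absolute constant $c>0$ with the following property. For all large $n$ there is an estimator $f$ such that every $c\sqrt n$-Lipschitz estimator $g$ satisfies $R_\sigma(g,\mu)\ge R_\sigma(f,\mu)+c\sigma^2n$ for some $\mu$.*

## 3. An explicit construction for arbitrary estimators

Lemma 2.4 is explicit, but it requires $f$ to be a subgradient of a convex function. Lasso-OLS and forward stepwise regression are in general not of this form. The construction in this section requires only measurability.

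We also allow a general linear target $B\mu$, where $B$ is a $d\times n$ matrix with operator norm at most one. After rescaling, this covers every quadratic loss. In regression with a design of full column rank, it covers the coefficient vector and predictions at new design points.

**Theorem 3.1.** *Let $f_j:\mathbb R^n\to\mathbb R^d$ be finitely or countably many Borel maps, with weights $\pi_j>0$ summing to one. Define the penalised oracle loss at noise level $\tau$ by*

$$\mathcal L_\mu=\inf_j\Big\{\|f_j(\mu+\tau Z)-B\mu\|^2+6L\sigma^2\log\frac1{\pi_j}\Big\}.$$

*The estimator $g$ given by (3.6) below is $2L$-Lipschitz. With $\kappa=6L^2\sigma^2$, it satisfies for all $\mu\in\mathbb R^n$*

$$E\|g(\mu+\sigma Z)-B\mu\|^2\le-\kappa\log E\,e^{-\mathcal L_\mu/\kappa}. \tag{3.1}$$

By Jensen's inequality, the right hand side is at most $E\mathcal L_\mu$. The infimum is inside this expectation, so $g$ competes with an oracle that chooses $j$ after seeing both the data and $\mu$.

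For a single estimator $f$, (3.1) gives domination as in Theorem 2.2(a). It also gives, for every $r\ge0$,

$$E\|g(\mu+\sigma Z)-B\mu\|^2\le r+\kappa\log\frac1{P(\|f(\mu+\tau Z)-B\mu\|^2\le r)}. \tag{3.2}$$

It is thus enough that $f$ is accurate with probability $e^{-o(r/\kappa)}$. Its risk may even be infinite.

To define $g$, put

$$s^2=\tau(\tau-\sigma),\qquad T=2L\sigma^2,\qquad c^2=\frac{\tau-\sigma}{\sigma},$$

and proceed in three steps.

- For $(\xi,\eta)\in\mathbb R^n\times\mathbb R^d$, let
$$\Lambda(\xi,\eta)=\log\sum_j\pi_j\int\exp\Big(\langle\xi,w\rangle+\langle\eta,f_j(w)\rangle-\frac{\|w\|^2}{2s^2}-\frac{\|f_j(w)\|^2}{4T}\Big)dw. \tag{3.3}$$
The terms involving $f_j$ sum to at most $T\|\eta\|^2$, so $\Lambda$ is finite everywhere. As a log-Laplace transform, it is then smooth and convex.

- For $(y,v)\in\mathbb R^n\times\mathbb R^d$, let $(\xi,\eta)$ minimise the strongly convex function
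$$\Lambda(\xi,\eta)+\tfrac{s^2}2\|\xi\|^2+T\|\eta\|^2-2\langle y,\xi\rangle-2\langle v,\eta\rangle. \tag{3.4}$$
Write $(\bar w,G)=\nabla\Lambda(\xi,\eta)$ and regard $G=G(y,v)$ as a function of $(y,v)$. The first order conditions are
$$s^2\xi=2y-\bar w,\qquad 2T\eta=2v-G. \tag{3.5}$$

- With $W\sim\mathcal N(0,I_n)$, define
$$g(y)=E\,G\big(y+\sigma cW,\ B(y-\sigma W/c)\big). \tag{3.6}$$

In the language of Dai et al. (2012), $G$ is a $Q$-aggregate of all the fits $f_j(w)$ to perturbed data $w$, judged against $v$. Aggregating $w$ jointly with $f_j(w)$ is what makes $G$ Lipschitz in $y$ as well as in $v$.

The theorem rests on two properties of $G$. Let $P_y$ be the law of $(j,w)$ when $j\sim\pi$ and $w\sim\mathcal N(y,s^2I)$ are independent, and write $F(j,w)=f_j(w)$.

**Proposition 3.2.** *(a) The increments of $G$ between any two points $(y,v)$ and $(y+\Delta y,v+\Delta v)$ satisfy*

$$\|\Delta G-\Delta v\|^2\le\|\Delta v\|^2+4(L-1)^2\|\Delta y\|^2.$$

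*(b) Fix $y\in\mathbb R^n$ and $m\in\mathbb R^d$. If $\varepsilon$ is a centred Gaussian vector with covariance at most $(T/2)I$, then*

$$E\|G(y,m+\varepsilon)-m\|^2\le-3T\log\int e^{-\|F-m\|^2/(3T)}\,dP_y.$$

*Proof.* (a) Convexity of $\Lambda$ gives $\langle\Delta\xi,\Delta\bar w\rangle+\langle\Delta\eta,\Delta G\rangle\ge0$. By (3.5) this reads

$$\frac{\|\Delta y\|^2-\|\Delta\bar w-\Delta y\|^2}{s^2}+\frac{\|\Delta v\|^2-\|\Delta G-\Delta v\|^2}{2T}\ge0.$$

The claim follows because $2T/s^2=4(L-1)^2$.

(b) Put $v=m+\varepsilon$. Let $Q$ be the law of $(j,w)$ proportional to the weighted integrand in (3.3), at the minimiser of (3.4). Then $E_Qw=\bar w$ and $E_QF=G$. Write $e=F-m$ and $\bar e=G-m$. By (3.5),

$$T\log\frac{dQ}{dP_y}=\frac T{s^2}\langle y-\bar w,w\rangle+\langle\varepsilon-\tfrac12\bar e,\,e\rangle-\tfrac14\|e\|^2+\text{const}. \tag{3.7}$$

Let $Q_0$ be the probability measure proportional to $e^{-\|e\|^2/(3T)}P_y$, with means $w_0=E_{Q_0}w$ and $e_0=E_{Q_0}e$. It does not depend on $\varepsilon$. Let $H(\cdot)$ denote relative entropy with respect to $P_y$. All moments and entropies used below are finite, because of the Gaussian factors in $Q$ and $Q_0$.

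The relative entropy of $Q_0$ with respect to $Q$ is nonnegative, so

$$H(Q)-H(Q_0)\le(E_Q-E_{Q_0})\log\frac{dQ}{dP_y}.$$

Inserting (3.7) gives

$$TH(Q)-TH(Q_0)\le\frac T{s^2}\langle y-\bar w,\bar w-w_0\rangle+\langle\varepsilon-\tfrac12\bar e,\bar e-e_0\rangle-\tfrac14E_Q\|e\|^2+\tfrac14E_{Q_0}\|e\|^2. \tag{3.8}$$

We use the variational inequality $E_{Q'}h-H(Q')\le\log\int e^h\,dP_y$ twice. With $Q'=Q_0$ and $h$ linear in $w$, it yields $\|w_0-y\|^2\le2s^2H(Q_0)$. The first term on the right of (3.8) is therefore at most

$$\frac{T}{4s^2}\|w_0-y\|^2\le\frac T2H(Q_0).$$

Next, expanding the square shows that

$$\tfrac12\langle\bar e,\bar e-e_0\rangle+\tfrac14E_Q\|e\|^2=\tfrac12\|\bar e\|^2+\tfrac14E_Q\|e-e_0\|^2-\tfrac14\|e_0\|^2.$$

Substitute both facts into (3.8) and use $\|e_0\|^2\le E_{Q_0}\|e\|^2$. This gives

$$\tfrac12\|\bar e\|^2\le\tfrac12\big(E_{Q_0}\|e\|^2+3TH(Q_0)\big)+E_Q\Big[\langle\varepsilon,e-e_0\rangle-\tfrac14\|e-e_0\|^2\Big]-TH(Q).$$

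By the variational inequality, the last two terms together are at most $T\log N(\varepsilon)$, where

$$N(\varepsilon)=\int\exp\Big(\frac{\langle\varepsilon,e-e_0\rangle}T-\frac{\|e-e_0\|^2}{4T}\Big)dP_y.$$

The covariance bound implies $EN(\varepsilon)\le1$, and hence $E\log N(\varepsilon)\le0$. Finally, by the definition of $Q_0$,

$$E_{Q_0}\|e\|^2+3TH(Q_0)=-3T\log\int e^{-\|e\|^2/(3T)}dP_y.\qquad∎$$

*Proof of Theorem 3.1.* For fixed $W$, part (a) and $\|B\|\le1$ show that the integrand in (3.6) is Lipschitz in $y$ with constant

$$1+\sqrt{1+4(L-1)^2}\le2L.$$

Averaging over $W$ preserves this bound.

Let $Y=\mu+\sigma Z$ be independent of $W$, and put $Y_1=Y+\sigma cW$ and $Y_2=Y-\sigma W/c$. These Gaussian vectors are uncorrelated and thus independent. Both have mean $\mu$, and their covariances are $\sigma\tau I$ and $(T/2)I$. Apply Jensen's inequality, and then part (b) conditionally on $Y_1$ with $m=B\mu$:

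$$E\|g(Y)-B\mu\|^2\le E\|G(Y_1,BY_2)-B\mu\|^2\le-3T\,E\log E\big[h(U+V)\mid U\big].$$

Here $U=Y_1-\mu$, the vector $V\sim\mathcal N(0,s^2I)$ is independent of $U$, and

$$h(x)=\sum_j\pi_j\exp\big(-\|f_j(\mu+x)-B\mu\|^2/(3T)\big).$$

We use the following case of the reverse hypercontractive inequality of Borell (1982). If $0<q<1$, if $U\sim\mathcal N(0,(1-q)\tau^2I)$ and $V\sim\mathcal N(0,q\tau^2I)$ are independent, and if $h$ is positive and bounded, then

$$E\log E[h(U+V)\mid U]\ge q^{-1}\log E\,h(U+V)^q.$$

Since $\sigma\tau+s^2=\tau^2$, it applies with $q=s^2/\tau^2=1/L$. Bounding the sum defining $h$ from below by the supremum of its terms gives $h(\tau Z)^{1/L}\ge e^{-\mathcal L_\mu/(3TL)}$. As $3TL=\kappa$, this proves (3.1). ∎

## 4. Risk estimation and minimax risk

From now on $B=I$. The standard theory of Lipschitz estimators applies to the estimators of Theorems 2.2 and 3.1, with $K=L$ and $K=2L$ respectively.

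**Corollary 4.1.** *Let $g$ be either of these estimators, let $Y=\mu+\sigma Z$, and let $r$ be the corresponding upper bound on $R_\sigma(g,\mu)$.*

*(a) The degrees of freedom of $g$ equal $E\,\mathrm{div}(g)(Y)$. The estimate*

$$\widehat{\mathrm{Risk}}=\|Y-g(Y)\|^2-n\sigma^2+2\sigma^2\mathrm{div}(g)(Y)$$

*is unbiased for $R_\sigma(g,\mu)$, and*

$$E\big(\widehat{\mathrm{Risk}}-\|g(Y)-\mu\|^2\big)^2\le4\sigma^2r+4(K+1)^2n\sigma^4.$$

*(b) For $x>0$, we have $\|g(Y)-\mu\|\le\sqrt r+K\sigma\sqrt{2x}$ with probability at least $1-e^{-x}$.*

*(c) Let $\varepsilon$ be any noise vector whose law is at quadratic Wasserstein distance $\omega$ from $\mathcal N(0,\sigma^2I)$. Then*

$$\big(E\|g(\mu+\varepsilon)-\mu\|^2\big)^{1/2}\le\sqrt r+K\omega.$$

*Proof.* The first two claims in (a) are Stein's lemma. Let $D$ be the Jacobian of $g$ at $Y$. By the second order Stein formula of Bellec and Zhang (2021), the mean squared error in (a) equals

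$$4\sigma^2E\|Y-g(Y)\|^2+4\sigma^4E\,\mathrm{tr}(D^2)-2n\sigma^4=4\sigma^2R_\sigma(g,\mu)+4\sigma^4E\,\mathrm{tr}\big((D-I)^2\big)-2n\sigma^4.$$

The last trace is at most $n(K+1)^2$. Part (b) is Gaussian concentration for the $K\sigma$-Lipschitz function $z\mapsto\|g(\mu+\sigma z)-\mu\|$. Part (c) is the triangle inequality under an optimal coupling. ∎

Thus a guarantee proved in expectation under Gaussian noise, for any estimator at all, transfers to an estimator with an accurate risk estimate, Gaussian deviations and robustness to the noise distribution.

For a nonempty set $\Theta\subseteq\mathbb R^n$, let $\mathcal M(\sigma)=\inf_f\sup_{\mu\in\Theta}R_\sigma(f,\mu)$. Let $\mathcal M_L(\sigma)$ be the same quantity with the infimum restricted to $\mathcal G_L$.

**Corollary 4.2.** *(a) For every $\Theta$, $\mathcal M_L(\sigma)\le\mathcal M(\tau)$. If $\Theta$ is star-shaped, then*

$$\mathcal M_L(\sigma)\le(1-1/L)^{-2}\mathcal M(\sigma).$$

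*(b) For every $\Theta$, every estimator $f$ and every $x>0$,*

$$\inf_{\mu\in\Theta}P\big(\|f(\mu+\tau Z)-\mu\|^2\le\mathcal M(\sigma)-6L^2\sigma^2x\big)\le e^{-x}.$$

*Proof.* The first inequality in (a) follows from Theorem 2.2(a). If $\Theta$ is star-shaped, say about the origin, then $\theta\Theta\subseteq\Theta$. The estimator $y\mapsto f(\theta y)/\theta$ has risk $\theta^{-2}R_\sigma(f,\theta\mu)$ at level $\tau$, so $\mathcal M(\tau)\le\theta^{-2}\mathcal M(\sigma)$.

If (b) failed, (3.2) with $r=\mathcal M(\sigma)-\kappa x$ would give an estimator whose maximal risk at level $\sigma$ is below $\mathcal M(\sigma)$. ∎

Part (a) covers all convex sets, sparse regression models with any design, and sets of low rank matrices. Part (b) is a strong converse: a lower bound on the minimax risk holds automatically with exponentially high probability at a slightly higher noise level.

## 5. Best subset selection and lasso-OLS

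Let $X$ be any $n\times p$ matrix and let $\lambda>0$. For $A\subseteq\{1,\dots,p\}$, let $\Pi_A$ be the projection onto the span of the columns indexed by $A$.

Best subset selection, $\hat\mu_{\mathrm{bs}}^\lambda(y)$, is the projection $\Pi_Ay$ for a set $A$ attaining the maximum in

$$\phi(y)=\max_A\big\{\tfrac12\|\Pi_Ay\|^2-\lambda|A|\big\}.$$

It is a subgradient of this convex function, so Lemma 2.4 applies. The conjugate of (2.2) is $\theta\phi^*+\frac{1-\theta}2\|\cdot\|^2$. By (2.1), the resulting estimator is

$$\tilde\mu_{\mathrm{bs}}^\lambda(y)=\arg\min_x\ \tfrac12\|y-x\|^2+\theta\big(\phi^*(x)-\tfrac12\|x\|^2\big).$$

It is $L$-Lipschitz, and for every design, mean and noise vector $z$,

$$\|\tilde\mu_{\mathrm{bs}}^\lambda(\mu+\theta z)-\mu\|\le\|\hat\mu_{\mathrm{bs}}^\lambda(\mu+z)-\mu\|.$$

No distributional assumption is involved. Every loss bound for best subset selection therefore carries over with the noise scaled by $\theta$, while the degrees of freedom contain no boundary integrals. For $X=I$, the penalty is the minimax concave penalty of Zhang (2010).

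Theorem 3.1 applies to lasso-OLS on a grid of $M$ tuning parameters. It gives one Lipschitz estimator whose risk is at most the expected loss of the best grid point at level $\tau$, plus $6L\sigma^2\log M$.

For lasso-OLS there is also a substitute that costs only two lasso fits. Let $\hat\mu^\lambda_{\mathrm{lasso}}$ be the lasso fit and $\hat S^\lambda$ the span of its active columns. The lasso-OLS fit $\hat\mu^\lambda_{\text{l-OLS}}$ is the projection of the data onto $\hat S^\lambda$. Define

$$\tilde\mu_{\text{l-OLS}}^\lambda=\frac{\hat\mu^{\theta\lambda}_{\mathrm{lasso}}-\theta\,\hat\mu^\lambda_{\mathrm{lasso}}}{1-\theta}.$$

Combinations of two proximal maps of this form appear in Suzuki and Yukawa (2024).

**Proposition 5.1.** *The estimator $\tilde\mu_{\text{l-OLS}}^\lambda$ is $L$-Lipschitz. For almost all $y$ it is the average of $\hat\mu^{1/t}_{\text{l-OLS}}(y)$ over $t$ uniform on $[1/\lambda,1/(\theta\lambda)]$, so its loss is at most their average loss. An unbiased estimate of its degrees of freedom is*

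$$\dim(\hat S^\lambda)+\frac{\dim(\hat S^{\theta\lambda})-\dim(\hat S^\lambda)}{1-\theta}. \tag{5.1}$$

*Proof.* The lasso fit is Lipschitz, and its Jacobian is almost everywhere the projection onto $\hat S^\lambda$ (Tibshirani and Taylor 2012). The Jacobian of $\tilde\mu_{\text{l-OLS}}^\lambda$ is therefore symmetric, with spectrum in $[-\theta L,L]$ and trace (5.1). This proves the first and last claims.

By scaling, $\hat\mu^1_{\mathrm{lasso}}(ty)=t\,\hat\mu^{1/t}_{\mathrm{lasso}}(y)$. For almost all $(t,y)$, the derivative of the left hand side in $t$ is $\hat\mu^{1/t}_{\text{l-OLS}}(y)$. Integrating over $t$ proves the averaging formula, and the loss bound follows by convexity. ∎

As $\theta\to1$, the expectation of (5.1) tends to $(1-\lambda\partial_\lambda)E\dim(\hat S^\lambda)$. This is the formula of Mikkelsen and Hansen (2018) for the degrees of freedom of lasso-OLS. Its difference quotient version is thus exactly unbiased for a Lipschitz estimator close at hand.

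## 6. Discussion

The results give a quantitative answer to Breiman's question in the Gaussian model. Instability can always be removed at the cost of a small fraction of the data, and the exact exchange rate between that fraction and the Lipschitz constant does not depend on the problem. The example behind Theorem 2.6(b) shows where instability does help: at a noise level where the Bayes risk jumps.

The theorems replace an estimator by a stable one. They do not estimate the risk of the original, for which the methods cited in the introduction remain relevant.

Nor do they address computation. The estimator $\tilde\mu_{\mathrm{bs}}^\lambda$ solves a strongly convex problem whose subgradients are best subset fits. Evaluating (3.3) requires integration in $n$ dimensions. We do not know whether every efficiently computable estimator has an efficiently computable Lipschitz dominator.

It is also open whether the constant $2L$ in Theorem 3.1 can be lowered to $L$ for general quadratic losses, and whether the rate in Theorem 2.6(a) is attained when $K$ is much larger than $\sqrt n$.

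## Appendix A. Additional results and proofs

### A.1. From priors to all values of the mean

The following lemma is a version of the classical minimax argument behind complete class theorems.

**Lemma A.1.** *Let $K\ge1$ and $r:\mathbb R^n\to[0,\infty]$. Suppose that for every finitely supported prior $\pi$ there is a $g\in\mathcal G_K$ with $\int R_\sigma(g,\mu)\,d\pi\le\int r\,d\pi$. Then there is a $g\in\mathcal G_K$ with $R_\sigma(g,\mu)\le r(\mu)$ for all $\mu$.*

*Proof.* We may assume that $r$ is finite somewhere. For $\mu$ with $r(\mu)<\infty$ and for $\delta>0$, let

$$\mathcal C(\mu,\delta)=\{g\in\mathcal G_K: R_\sigma(g,\mu)\le r(\mu)+\delta\}.$$

The class $\mathcal G_K$ is closed under locally uniform convergence, and the risk is lower semicontinuous by Fatou's lemma. Every $K$-Lipschitz $g$ satisfies

$$\|g(\mu)-\mu\|\le R_\sigma(g,\mu)^{1/2}+K\sigma\sqrt n. \tag{A.1}$$

Hence $\mathcal C(\mu,\delta)$ is compact by the Arzelà–Ascoli theorem. It remains to show that $\bigcap_{i\le k}\mathcal C(\mu_i,\delta)$ is nonempty for any $\mu_1,\dots,\mu_k$ and $\delta>0$.

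Let $\mathcal V$ be the set of $v\in\mathbb R^k$ for which some $g\in\mathcal G_K$ has $v_i\ge R_\sigma(g,\mu_i)-r(\mu_i)$ for all $i$. It is convex, since $\mathcal G_K$ and the risk are convex. If the intersection were empty, $\mathcal V$ would be disjoint from the open convex set $\{v:\max_iv_i<\delta\}$. A separating hyperplane would then give a probability vector $\pi$ with $\sum_i\pi_iv_i\ge\delta$ on $\mathcal V$. This contradicts the hypothesis. ∎

### A.2. Proof of Theorem 2.2

(a) Let $\pi$ be a prior with atoms $\mu_1,\dots,\mu_k$. Its posterior mean at level $\tau$ is the gradient of the convex function

$$\phi(y)=\tau^2\log\sum_i\pi_i\exp\Big(\frac{\langle y,\mu_i\rangle-\|\mu_i\|^2/2}{\tau^2}\Big).$$

Let $g\in\mathcal G_L$ be given by Lemma 2.4. Taking $z=\tau Z$ in (2.3) shows that

$$\int R_\sigma(g,\mu)\,d\pi\le\mathrm{mmse}(\tau)\le\int R_\tau(f,\mu)\,d\pi. \tag{A.2}$$

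Now apply Lemma A.1 with $r=R_\tau(f,\cdot)$.

(b) Since $K(1-\theta)<1$, we can choose $0<c_1<\theta$ and $c_2>1$ with

$$\delta=c_2-K(c_2-c_1)>0.$$

Let $f$ be hard thresholding at level $a$, and let $e_1$ be the first coordinate vector. As $a\to\infty$,

$$R_\tau(f,0)=\exp\Big(-\frac{a^2}{2\tau^2}+o(a^2)\Big),\qquad R_\tau(f,c_2ae_1)\to\tau^2.$$

Suppose that $g$ is $K$-Lipschitz and that $R_\sigma(g,\mu)\le CR_\tau(f,\mu)$ at these two points. By (A.1), $g(c_2ae_1)$ is within $O(1)$ of $c_2ae_1$. On the unit ball around $c_1ae_1$ we therefore have $\|g\|\ge\delta a-O(1)\ge1$ for large $a$.

This ball has probability $\exp(-c_1^2a^2/(2\sigma^2)+o(a^2))$ under $\mathcal N(0,\sigma^2I)$, and this is a lower bound on $R_\sigma(g,0)$. As $c_1/\sigma<1/\tau$, we obtain a contradiction for large $a$. ∎

### A.3. Proof of Theorem 2.6

By scaling, we may take $\sigma=1$.

(a) If $K\le8\sqrt n$, take $g(y)=y$, which has risk $n$. Otherwise put $\tau=K/(K-1)$ and $\delta=\tau^2-1$. Then $\delta\le3/K$ and $n\delta^2\le1/2$. The density $\rho$ of $\mathcal N(0,\tau^2I)$ with respect to $\mathcal N(0,I)$ satisfies

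$$\mathrm{Var}\,\rho(Z)=(1-\delta^2)^{-n/2}-1\le2n\delta^2.$$

Fix a finitely supported prior, and let $Y=\mu+Z$. The loss of the posterior mean at level one is $\ell=\|Z-E(Z\mid Y)\|^2$. Hence

$$(E\ell^2)^{1/2}\le4(E\|Z\|^4)^{1/2}\le7n.$$

Using the same estimator at level $\tau$, the Cauchy–Schwarz inequality gives

$$\mathrm{mmse}(\tau)\le E[\ell\rho(Z)]\le\mathrm{mmse}(1)+7n\sqrt{2n}\,\delta\le\mathrm{mmse}(1)+30n^{3/2}/K.$$

Combine this with the first inequality in (A.2), where now $L=K$. Then apply Lemma A.1 with $r=R_1(f,\cdot)+30n^{3/2}/K$.

(b) We use a random code with rate just below capacity. The two coding bounds below are those of Shannon (1957) and Verdú and Han (1994). Fix a large constant $k$ and put

$$\gamma=k\sqrt n,\qquad \tau=1+\frac{8k}{\sqrt n},\qquad N=\lceil2^{n/2}e^{-2\gamma}\rceil.$$

Draw $\mu_1,\dots,\mu_N$ independently from $\mathcal N(0,I)$. Let $J$ be uniform on $\{1,\dots,N\}$, and set $Y_t=\mu_J+tZ$ for $t\in\{1,\tau\}$. Let $q_t$ be the density of $\mathcal N(0,(1+t^2)I)$, and let $i_t(x,y)$ be the logarithm of the ratio of the $\mathcal N(x,t^2I)$ density at $y$ to $q_t(y)$. Then

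$$i_t(\mu_J,Y_t)=\frac n2\log(1+t^{-2})+\frac{\|Y_t\|^2}{2(1+t^2)}-\frac{\|Z\|^2}2.$$

This variable has variance at most $2n$. Its mean is $\log N+2\gamma+o(1)$ for $t=1$, and $\log N-2\gamma+O(k^2)$ for $t=\tau$.

Define $f(y)=\mu_j$ if $j$ is the only index satisfying both $i_1(\mu_j,y)>\log N+\gamma$ and $\|y-\mu_j\|\le2\sqrt n$. If there is no such unique index, put $f(y)=y$.

An index $j\ne J$ passes the first test with probability at most $e^{-\gamma}/N$, because $Ee^{i_1(\mu_j,y)}=1$ for every $y$. Together with Chebyshev's inequality, this gives $P(f(Y_1)\ne\mu_J)\le2/k^2+o(1)$. Since $\|f(Y_1)-\mu_J\|\le2\sqrt n+\|Z\|$, there is an absolute constant $C$ such that, for large $n$,

$$E\|f(Y_1)-\mu_J\|^2\le Cn/k.$$

Consider the events

$$E_1=\big(i_\tau(\mu_J,Y_\tau)>\log N-\gamma\big),\qquad E_2=\Big(\min_{j\ne J}\|\mu_j-\mu_J\|\le\sqrt n/4\Big).$$

Chebyshev's inequality gives $P(E_1)\le2/k^2+o(1)$. A ball of radius $\sqrt n/4$ has standard Gaussian measure at most $(e/16)^{n/2}$, so $P(E_2)\le N(e/16)^{n/2}\to0$.

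Choose $k$ large, and then $n$ large. By Markov's inequality we can fix $\mu_1,\dots,\mu_N$ so that, conditionally on them,

$$E\|f(Y_1)-\mu_J\|^2\le\frac n{500},\qquad P(E_1\cup E_2)\le\frac14.$$

Let $g$ be any estimator, and let $D_j$ be the set of $y$ for which $\mu_j$ is the codeword nearest to $g(y)$, with ties broken by index. The sets $D_j$ are disjoint, so

$$P(Y_\tau\in D_J,\ E_1^c)\le\frac1N\sum_j\int_{D_j}Ne^{-\gamma}q_\tau(y)\,dy\le e^{-\gamma}.$$

Outside $E_2$, the inequality $\|g(Y_\tau)-\mu_J\|\le\sqrt n/8$ implies $Y_\tau\in D_J$. It therefore holds with probability at most $1/4+e^{-\gamma}\le1/2$. It follows that

$$E\|g(Y_\tau)-\mu_J\|^2\ge n/128.$$

Suppose now that $g$ is $K$-Lipschitz with $K\le\sqrt n/(400k)$. Then

$$\big(E\|g(Y_\tau)-g(Y_1)\|^2\big)^{1/2}\le8kK\le\sqrt n/50.$$

By the triangle inequality, $E\|g(Y_1)-\mu_J\|^2\ge n/250$. The average of $R_1(g,\mu_j)-R_1(f,\mu_j)$ over $j$ is thus at least $n/500$, and some $\mu_j$ has the required property. ∎
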